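\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{Claim}{Claim}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}

\newcommand{\sd}{s^{\downarrow}}
\newcommand{\su}{s^{\uparrow}}

\begin{document}
\title{A converse to the sensitivity theorem for colorings of grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aaronson~\cite{Aaronson10} recast the ``Sensitivity versus Block Sensitivity'' question as a question about two-colorings of a grid. If a Boolean function $f$ is written on the corners of the grid $\{0,\ldots,L\}^n$, then by Huang's theorem~\cite{Huang19} every coloring of the remaining points has sensitivity at least $\sqrt{\deg(f)}$. This was known to be tight for special functions such as OR.

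We prove that it is tight up to a factor $\sqrt2+o(1)$ for \emph{every} function of degree $n$, including parity, majority and almost all functions. More generally, every $f$ extends to a coloring of sensitivity at most $\sqrt{2D(f)}+\frac32$, where $D(f)$ is its decision tree complexity. We also prove that every $f$ extends to a coloring in which each point differs from at most one of its lower neighbors. Both statements are false for grids of polynomial side length, and we determine how the side length trades off against the downward sensitivity.
\end{abstract}

\section{Introduction}

The relation between the sensitivity $s(f)$ and the block sensitivity $bs(f)$ of a Boolean function has been studied since the work of Nisan~\cite{Nisan91} and Nisan and Szegedy~\cite{NS94}. Ambainis, Gao, Mao, Sun and Zuo~\cite{AGMSZ13} proved $bs(f)\le 2^{s(f)-1}s(f)$. They also showed that $bs(f)=O(s(f))$ as soon as one of the one-sided sensitivities $s_0(f)$, $s_1(f)$ is bounded, and asked whether $bs(f)=O(s_0(f)s_1(f))$ in general. Huang~\cite{Huang19} proved $\deg(f)\le s(f)^2$, which together with~\cite{NS94} gives $bs(f)=O(s(f)^4)$. In the other direction, Rubinstein~\cite{Rubinstein95} gave a quadratic separation. A recent preprint~\cite{OpenAI26} achieves $bs(f)\ge s(f)^{\alpha}$ for some $\alpha>2$, and so answers the question of~\cite{AGMSZ13} negatively.

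Block sensitivity is one case of a wider problem. Take a function $g$, an input, and $n$ disjoint blocks of variables. Flipping whole blocks defines a function $f$ of $n$ bits. Which functions $f$ can arise when $g$ has low sensitivity? Block sensitivity concerns those $f$ for which $f(0^n)$ differs from the value at every unit vector.

Aaronson~\cite{Aaronson10} (see also~\cite{HKP11}) gave this situation a geometric form. If the bits of each block are flipped one at a time in a fixed order, then $g$ becomes a two-coloring of an $n$-dimensional grid. This coloring has sensitivity at most $s(g)$, and it has $f$ on its corners. We call the least sensitivity of any grid coloring with $f$ on its corners the \emph{grid sensitivity} $gs(f)$. Huang's theorem gives $gs(f)\ge\sqrt{\deg(f)}$, and the bound $bs(g)=O(s(g)^4)$ already follows from this inequality.

Huang's lower bound is attained by balanced AND-OR trees, and Rubinstein's construction shows that $gs(\mathrm{OR}_n)=O(\sqrt n)$. Ben-David, Hatami and Tal~\cite{BHT17} gave a construction that works for every function, but it leaves one of the two colors with sensitivity proportional to the unambiguous certificate complexity. For the parity function, we know of no earlier bound better than $gs=O(n)$. Our main result is that the square root can always be achieved.

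\begin{Theorem}\label{thm:main}
For any Boolean function $f$,
\begin{equation}
\sqrt{\deg(f)}\ \le\ gs(f)\ \le\ \sqrt{2D(f)}+\frac32 .
\end{equation}
The upper bound is achieved on a grid of side length at most $2\cdot4^{D(f)}+1$.
\end{Theorem}

The upper bound is the new part. Since $D(f)\le n$, we obtain
\begin{Corollary}\label{cor:full}
If $f:\{0,1\}^n\to\{0,1\}$ has degree $n$, then
\[
\sqrt n\le gs(f)\le\sqrt{2n}+\frac32 .
\]
\end{Corollary}

This applies to parity, to majority for odd $n$, and to all but an $O(2^{-n/2})$ fraction of all functions. Thus a bound $s$ on the sensitivity of a coloring rules out no function at all on $s^2/2-O(s)$ variables, while it rules out almost every function on more than $s^2$ variables.

The results of~\cite{AGMSZ13} show that, on the cube, a bound on one half of the sensitivity already forces structure. There the sensitivity is split by the value of the function. One can also split it by the direction of the step, into a downward part $\sd$ and an upward part $\su$. On the cube this too forces structure: only $2^{O(n^2)}$ functions have $\sd\le1$. On a grid, the same bound does not restrict the corners at all.

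\begin{Theorem}\label{thm:down}
Every Boolean function $f$ has an extension $F$ to a grid with
\begin{equation}
\sd(F)\le1,\qquad \su(F)\le D(f).
\end{equation}
Every extension $F$ of $f$ satisfies $\sd(F)\,\su(F)\ge\deg(f)/4$.
\end{Theorem}

The grids in both theorems are long, and they have to be.

\begin{Theorem}\label{thm:side}
Let $1\le c\le n$. Every $f:\{0,1\}^n\to\{0,1\}$ has an extension $F$ with $\sd(F)\le c$ and side length $L=2\cdot3^{\lceil n/c\rceil}+1$. For all but a $2^{-2^{n-1}}$ fraction of functions $f$, every extension with $\sd(F)\le c$ has side length $L$ satisfying
\begin{equation}
nL+1>2^{(n-1)/(2c)} .
\end{equation}
\end{Theorem}

So the least side length is $2^{\Theta(n/c)}$ for almost all $f$, whenever $c=o(n/\log n)$. Since $\sd(F)\le s(F)$, we also get

\begin{Corollary}\label{cor:gap}
For almost all $f:\{0,1\}^n\to\{0,1\}$ we have $gs(f)=\Theta(\sqrt n)$, while every extension of $f$ to a grid of side length $n^{O(1)}$ has sensitivity $\Omega(n/\log n)$.
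\end{Corollary}

\begin{Remark}
These results describe the grid form of the problem. They fall short of the main open question on the cube: we do not determine the exponent relating $bs(f)$ to $s(f)$, and we do not improve either of the known bounds on it. What they show is that an argument which applies to colorings of arbitrary side length cannot improve Huang's bound by more than a constant factor for any function of full degree.
\end{Remark}

Several ingredients of our proofs are known. Surrounding mutually exclusive conjunctions by well-separated regions is the idea behind~\cite{Rubinstein95} and~\cite{BHT17}. Nested thresholds are used for a different purpose in~\cite{OpenAI26}. The fact that a maximum can be lowered through at most one of its arguments is familiar from the function ODD-MAX-BIT~\cite{Beigel94}, and our recursion folds an interval much as the reflected Gray code does. The lower bound in Theorem~\ref{thm:side} is the majority argument of Gopalan, Nisan, Servedio, Talwar and Wigderson~\cite{GNSTW16}, carried over to grids. The new step is a way of running an arbitrary decision tree on a grid so that at most one of its tests is sensitive in the expensive direction at any point.

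Section~\ref{sec:prelim} contains the definitions. The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:con} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

For $f:\{0,1\}^n\to\{0,1\}$, we write $\deg(f)$ for the degree of the real multilinear polynomial that represents $f$, and $D(f)$ for the least depth of a decision tree that computes $f$. See~\cite{BW02} for background on these measures.

\begin{Definition}
The \emph{grid} of side length $L\ge1$ is the set $\{0,1,\ldots,L\}^n$. The \emph{upper} and \emph{lower neighbors} of a point $x$ are those points $x+e_i$ and $x-e_i$, respectively, that lie in the grid. A \emph{coloring} is a map $F$ from the grid to a finite set $\Sigma$; unless stated otherwise, $\Sigma=\{0,1\}$.
\end{Definition}

\begin{Definition}
The \emph{sensitivity} $s(F,x)$ is the number of neighbors $x'$ of $x$ with $F(x')\ne F(x)$. The \emph{downward sensitivity} $\sd(F,x)$ and the \emph{upward sensitivity} $\su(F,x)$ count only lower and only upper neighbors, respectively. The maxima over all $x$ are denoted by $s(F)$, $\sd(F)$ and $\su(F)$.
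\end{Definition}

For $L=1$ this is the usual sensitivity of a Boolean function.

\begin{Definition}
A coloring $F$ of the grid of side length $L$ is an \emph{extension} of $f:\{0,1\}^n\to\Sigma$ if $F(Lz)=f(z)$ for all $z\in\{0,1\}^n$. The \emph{grid sensitivity} $gs(f)$ is the minimum of $s(F)$ over all $L$ and all extensions $F$ of $f$.
\end{Definition}

Rounding each coordinate to the nearest element of $\{0,\ldots,L\}$ continues a coloring to any longer grid, or to all of $\mathbb Z^n$, without increasing $s$, $\sd$ or $\su$. In particular, an extension of side length $L$ yields one of every larger side length.

We will bound $gs(f)$ by a new measure of decision trees that query conjunctions.

\begin{Definition}
A \emph{term} $\tau$ is a nonempty conjunction of literals on distinct variables, and $|\tau|$ is the number of its literals. A \emph{term tree} is a finite binary tree in which each leaf is labeled by an element of $\Sigma$, and each internal node $v$ is labeled by a term $\tau_v$ and has a \emph{yes-child} $v^+$ and a \emph{no-child} $v^-$. On input $z$ the computation moves from $v$ to $v^+$ if $\tau_v(z)=1$, and to $v^-$ otherwise. It outputs the label of the leaf it reaches.
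\end{Definition}

\begin{Definition}
The \emph{load} of a term tree is the maximum of
\begin{equation}\label{eq:load}
|\tau_{v_1}|+\big|\{j\in[k] : \tau_{v_j}(z)=1\}\big|
\end{equation}
over all downward paths $v_1,\ldots,v_k$ of internal nodes and all $z\in\{0,1\}^n$. The path may start at any node, and it need not be the path followed by $z$.

The \emph{weight} of a node is defined by $T_v=1$ for a leaf and $T_v=2T_{v^+}+T_{v^-}$ for an internal node. The weight of the tree is the weight of its root.
\end{Definition}

Equivalently, the weight of the tree is the sum, over all leaves, of $2^y$, where $y$ is the number of yes-edges between the root and the leaf.

\section{Upper bounds on the sensitivity of extensions}\label{sec:upper}

All three upper bounds follow from one more general statement.

\begin{Theorem}\label{thm:general}
Suppose that $f:\{0,1\}^n\to\Sigma$ is computed by a term tree of load $\ell$ and weight at most $K$, where $K$ is an integer. Then $f$ has an extension $F$ of side length $2K+1$ with $s(F)\le\ell$. If every term of the tree is a single positive literal and the tree has depth $d$, then moreover $\sd(F)\le1$ and $\su(F)\le d$.
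\end{Theorem}

Here is the idea. To each term we attach a number $y$ that measures how deeply the point $x$ lies in the region where the term holds. There are up to $|\tau|$ steps that lower $y$, but at most one that raises it. While walking down the tree we carry an integer $t$, and at each node we take a maximum of two quantities, one depending on $t$ and the other on $y$. If the second is strictly larger, then a unit change in $t$ is forgotten, and with it every earlier test. Otherwise, lowering $y$ has no effect. Hence the steps that lower $y$ matter at no more than one node.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If the tree is a single leaf, we take $F$ constant. So assume that the root is an internal node. Let $L=2K+1$, and fix an element of $\Sigma$, which we call $0$.

\medskip\noindent{\bf Depth of a point in a term.}
For a grid point $x$, let $z(x)\in\{0,1\}^n$ have $i$-th bit $1$ exactly when $x_i\ge K+1$. The \emph{depth} of $x$ in the literal $z_i$ is $x_i-K-1$, and its depth in the literal $\neg z_i$ is $K-x_i$. The depth is nonnegative if and only if $z(x)$ satisfies the literal.

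For an internal node $v$, let $m_v(x)$ be the least depth of $x$ in a literal of $\tau_v$, and put
\[
y_v(x)=\min\big\{T_{v^+}+T_{v^-},\ \max\{0,m_v(x)\}\big\}.
\]
At a corner $Lz$, a literal has depth $K$ if $z$ satisfies it and has negative depth otherwise. Since $T_{v^+}+T_{v^-}\le K$,
\begin{equation}\label{eq:corner}
y_v(Lz)=\begin{cases}T_{v^+}+T_{v^-}&\text{if }\tau_v(z)=1,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{Lemma}\label{lem:y}
Let $x$ be a grid point and $v$ an internal node.
\begin{enumerate}
\item Every neighbor $x'$ of $x$ satisfies $|y_v(x')-y_v(x)|\le1$.
\item At most $|\tau_v|$ neighbors satisfy $y_v(x')<y_v(x)$.
\item At most one neighbor satisfies $y_v(x')>y_v(x)$, and if there is one then $\tau_v(z(x))=1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A step changes the depth in at most one literal of $\tau_v$, and changes it by one. This gives the first statement. For each literal there is at most one step that lowers its depth, which gives the second.

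If $y_v(x')>y_v(x)$ then $m_v(x')>m_v(x)$. So the step raises the depth in every literal that attains the minimum at $x$. There is therefore only one such literal, and it determines the step. Also $y_v(x')\ge1$, so $m_v(x')\ge1$ and $m_v(x)\ge0$. The last inequality says that $z(x)$ satisfies $\tau_v$.
\end{proof}

\noindent{\bf The step at one node.}
Let $v$ be an internal node, and write $A=T_{v^+}$ and $B=T_{v^-}$, so that $T_v=2A+B$. For integers $0\le t\le T_v$ and $0\le y\le A+B$, define
\begin{equation}\label{eq:step}
\rho_v(t,y)=\min\big\{t,\ \max\{2A-t,\ y-B\}\big\}.
\end{equation}

\begin{Lemma}\label{lem:step}
For arguments in the stated ranges, the following hold.
\begin{enumerate}
\item $-B\le\rho_v(t,y)\le A$, and $\rho_v(0,y)=0$.
\item If $|t-t'|\le1$ and $|y-y'|\le1$, then $|\rho_v(t,y)-\rho_v(t',y')|\le1$.
\item If $t+y\ge T_v$, then $\rho_v(t,y)=y-B$.
\item If $t+y\le T_v$, then $\rho_v(t,y)=\min\{t,2A-t\}$.
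\end{enumerate}
\end{Lemma}

\begin{proof}
The lower bound in the first statement follows from $t\ge0$ and $y-B\ge-B$. The upper bound is clear if $t\le A$. If $t\ge A$, then both $2A-t$ and $y-B$ are at most $A$. For $t=0$ the inner maximum is positive, so the value is $0$.

The second statement holds because each of $t$, $2A-t$ and $y-B$ changes by at most one.

If $t+y\ge2A+B$, then the inner maximum equals $y-B$. Moreover $t\ge 2A+B-y\ge A\ge y-B$, which proves the third statement. If $t+y\le2A+B$, then the inner maximum equals $2A-t$, which proves the fourth.
\end{proof}

\noindent{\bf The coloring.}
For every node $v$ and every integer $0\le t\le T_v$ we define a coloring $\Phi_v(t,\cdot)$, working up from the leaves. If $v$ is a leaf, then $\Phi_v(0,x)=0$ and $\Phi_v(1,x)$ is the label of $v$. If $v$ is internal, put $r=\rho_v(t,y_v(x))$ and
\begin{equation}\label{eq:phi}
\Phi_v(t,x)=\begin{cases}\Phi_{v^+}(r,x)&\text{if }r\ge0,\\ \Phi_{v^-}(-r,x)&\text{if }r\le0.\end{cases}
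\end{equation}
By Lemma~\ref{lem:step}(1), the arguments on the right are in range, and by induction $\Phi_v(0,x)=0$ for every node $v$. Hence the two cases of~(\ref{eq:phi}) agree when $r=0$. Finally, let
\[
F(x)=\Phi_{\mathrm{root}}(T_{\mathrm{root}},x).
\]

By Lemma~\ref{lem:step}(3) and~(\ref{eq:corner}), the number $\rho_v(T_v,y_v(Lz))$ equals $T_{v^+}$ if $\tau_v(z)=1$, and equals $-T_{v^-}$ otherwise. So at the corner $Lz$ the recursion follows the computation on $z$, and it enters each node $v$ with $t=T_v$. It ends at the correct leaf with $t=1$. Therefore $F$ extends $f$.

\medskip\noindent{\bf Sensitivity of the coloring.}
Fix a grid point $x$, and follow the recursion at $x$. Start with the root $v_1$ and $t_1=T_{v_1}$, and put
\[
r_j=\rho_{v_j}(t_j,y_{v_j}(x)).
\]
If $r_j\ne0$, let $v_{j+1}$ be $v_j^+$ or $v_j^-$ according to whether $r_j$ is positive or negative, and let $t_{j+1}=|r_j|$. Stop at the first index $k$ for which $r_k=0$ or $v_{k+1}$ is a leaf.

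For a neighbor $x'$ of $x$, we compute the corresponding numbers along the \emph{same} nodes $v_1,\ldots,v_k$:
\[
t'_1=t_1,\qquad r'_j=\rho_{v_j}(t'_j,y_{v_j}(x')),\qquad t'_{j+1}=|r'_j| .
\]

\begin{Claim}\label{cl:couple}
For every $j\le k$ we have $0\le t'_j\le T_{v_j}$, $|t'_j-t_j|\le1$ and $F(x')=\Phi_{v_j}(t'_j,x')$. If $r'_k=r_k$, then $F(x')=F(x)$.
\end{Claim}

\begin{proof}
The three assertions hold for $j=1$. Suppose that they hold for some $j<k$. Lemmas~\ref{lem:y}(1) and~\ref{lem:step}(2) give $|r'_j-r_j|\le1$. Since $r_j$ is a nonzero integer, $r'_j$ is either zero or has the same sign as $r_j$. In both cases the line of~(\ref{eq:phi}) that applies to $x$ also applies to $x'$. This gives the three assertions for $j+1$.

Now suppose that $r'_k=r_k$. If this number is $0$, then both colors are $0$. Otherwise both colors equal the label of the leaf $v_{k+1}$.
\end{proof}

Call an index $j\le k$ \emph{pinned} if $t_j+y_{v_j}(x)>T_{v_j}$. Let $p$ be the last pinned index, or $p=0$ if there is none. Note that $p$ depends only on $x$.

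\begin{Claim}\label{cl:pin}
If $F(x')\ne F(x)$, then at least one of the following holds:
\begin{enumerate}
\item[(a)] $p\ge1$ and $y_{v_p}(x')<y_{v_p}(x)$;
\item[(b)] $y_{v_j}(x')>y_{v_j}(x)$ for some $j$ with $\max\{p,1\}\le j\le k$.
\end{enumerate}
\end{Claim}

\begin{proof}
Suppose that neither holds. By Claim~\ref{cl:couple}, it suffices to show that $r'_k=r_k$.

Assume first that $p\ge1$. Then $y_{v_p}(x')=y_{v_p}(x)$; call this value $y$. We have $t_p+y>T_{v_p}$ and $t'_p\ge t_p-1$, so $t'_p+y\ge T_{v_p}$. Lemma~\ref{lem:step}(3) applies to both points and gives $r'_p=r_p$. If $p=k$, we are done. Otherwise $t'_{p+1}=t_{p+1}$. This last equality also holds when $p=0$.

Now let $p<j\le k$, and suppose that $t'_j=t_j$. The index $j$ is not pinned and (b) fails, so
\[
t_j+y_{v_j}(x')\le t_j+y_{v_j}(x)\le T_{v_j}.
\]
Lemma~\ref{lem:step}(4) applies to both points and gives $r'_j=r_j$. By induction on $j$, we get $r'_k=r_k$.
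\end{proof}

Let $q=\max\{p,1\}$. By Lemma~\ref{lem:y}(2), at most $|\tau_{v_q}|$ neighbors satisfy (a). By Lemma~\ref{lem:y}(3), the number of neighbors satisfying (b) is at most the number of indices $j$ with $q\le j\le k$ and $\tau_{v_j}(z(x))=1$. The sum of these two bounds is the expression~(\ref{eq:load}) for the path $v_q,\ldots,v_k$ and the input $z(x)$. Hence $s(F,x)\le\ell$.

Finally, suppose that every term is a single positive literal. Then each $y_v$ is a nondecreasing function of one coordinate. So only a lower neighbor can satisfy (a), and only an upper neighbor can satisfy (b). There is at most one neighbor of the first kind, and there are at most $k\le d$ of the second kind.
\end{proof}

It remains to turn an ordinary decision tree into a term tree of small load. We group its queries into rounds. The early rounds are kept short, because many rounds follow them.

\begin{Lemma}\label{lem:rounds}
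If $f$ is not constant and $D=D(f)$, then $f$ is computed by a term tree of load at most $\sqrt{2D}+\frac32$ and weight at most $4^D$.
\end{Lemma}

\begin{proof}
Let $h$ be the least integer with $1+2+\cdots+h\ge D$. Then $h\le D$. Also $h(h-1)\le2D-2$, so $(h-\frac12)^2<2D$ and $h<\sqrt{2D}+\frac12$.

Take a decision tree of depth $D$ for $f$ that never repeats a query on a path. Cut it into \emph{rounds}: round $1$ consists of the first query, round $2$ of the next two queries, and in general round $i$ of the next $i$ queries, or fewer if a leaf is reached. There are at most $h$ rounds.

Let $u$ be an internal node at which round $i$ begins. Let $u_1,\ldots,u_a$ be the nodes below $u$ at which this round ends, and let $\tau_b$ be the conjunction of the answers leading from $u$ to $u_b$. Each $\tau_b$ has at most $i$ literals, and every input satisfies exactly one of $\tau_1,\ldots,\tau_a$. Replace this part of the tree by a \emph{chain} of $a-1$ nodes that test $\tau_1,\ldots,\tau_{a-1}$ in turn. The yes-edge of the $b$-th node leads to $u_b$. Its no-edge leads to the next node of the chain, or to $u_a$ if $b=a-1$. Doing this for all $u$ gives a term tree for $f$.

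Consider a downward path that starts in a chain of round $i$. Its first term has at most $i$ literals. The path meets at most one chain from each of the rounds $i,\ldots,h$, and any input satisfies at most one term of each chain. So the load is at most $i+(h-i+1)=h+1$.

The new tree has at most $2^D$ leaves, and every path contains at most $h\le D$ yes-edges. So the weight is at most $4^D$.
\end{proof}

Now we prove the three upper bounds.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
If $f$ is constant, then $gs(f)=0$. Otherwise, apply Theorem~\ref{thm:general} to the tree of Lemma~\ref{lem:rounds}, with $K=4^{D(f)}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:down}]
An ordinary decision tree is a term tree in which every term is a single positive literal. Apply Theorem~\ref{thm:general} to a tree of depth $D(f)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:side}]
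Split the variables into $c$ nonempty groups of sizes $n_1,\ldots,n_c\le\lceil n/c\rceil$. The identity map on $\{0,1\}^{n_i}$ is computed by the complete decision tree of depth $n_i$, which has weight $3^{n_i}$. Apply Theorem~\ref{thm:general} with $\Sigma=\{0,1\}^{n_i}$ and $K=3^{\lceil n/c\rceil}$. We obtain an extension $F_i$ of this identity map with side length $2K+1$ and $\sd(F_i)\le1$. Put
\[
F(x^1,\ldots,x^c)=f\big(F_1(x^1),\ldots,F_c(x^c)\big),
\]
where $x^i$ consists of the coordinates in group $i$. Then $F$ extends $f$. A step in group $i$ can change $F$ only if it changes $F_i$, so $\sd(F)\le c$.
\end{proof}

\section{Lower bounds on sensitivity and side length}\label{sec:lower}

For $g:\{0,1\}^d\to\{0,1\}$, let $\lambda(g)$ be the spectral norm of the adjacency matrix of the graph formed by the edges of the cube on which $g$ changes its value. We use Huang's theorem in the form stated by Aaronson, Ben-David, Kothari, Rao and Tal.

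\begin{Lemma}[\cite{Huang19,ABKRT21}]\label{lem:huang}
For any Boolean function $g$, $\sqrt{\deg(g)}\le\lambda(g)\le s(g)$.
\end{Lemma}

A telescoping sum transfers it to grids.

\begin{Lemma}\label{lem:cube}
Let $F$ be an extension of $f:\{0,1\}^n\to\{0,1\}$, and let $d=\deg(f)\ge1$. Then the restriction of $F$ to some $d$-dimensional unit cube of the grid has degree $d$.
\end{Lemma}

\begin{proof}
Choose a monomial of $f$ of degree $d$. Set all coordinates outside this monomial to $0$, and omit them from the notation. Up to sign, the coefficient of the monomial equals
\[
\sum_{z\in\{0,1\}^d}(-1)^{|z|}F(Lz)
=\sum_{x\in\{0,\ldots,L-1\}^d}\ \sum_{z\in\{0,1\}^d}(-1)^{|z|}F(x+z),
\]
where the equality follows by telescoping in each coordinate. The left side is nonzero, so the inner sum is nonzero for some $x$. For this $x$, the function $g(z)=F(x+z)$ has degree $d$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:down}]
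We may assume that $f$ is not constant. Let $F$ be an extension of $f$, and let $g$ be the restriction given by Lemma~\ref{lem:cube}. By Lemma~\ref{lem:huang},
\[
s(F)\ge s(g)\ge\lambda(g)\ge\sqrt{\deg(f)} .
\]
Next, write the adjacency matrix that defines $\lambda(g)$ as $U+U^{\mathsf T}$, where $U$ records each edge from its lower end to its upper end. The row sums of $U$ are at most $\su(F)$, and its column sums are at most $\sd(F)$. The spectral norm of a nonnegative matrix is at most the geometric mean of its largest row sum and its largest column sum. Hence
\[
\deg(f)\le\lambda(g)^2\le4\|U\|^2\le4\,\sd(F)\,\su(F). \qedhere
\]
\end{proof}

For the side length we count colorings, following~\cite{GNSTW16}.

\begin{Lemma}\label{lem:count}
At most $2^{(nL+1)^{2c}}$ two-colorings of $\{0,\ldots,L\}^n$ have $\sd(F)\le c$.
\end{Lemma}

\begin{proof}
A point with at least $2c+1$ nonzero coordinates has at least $2c+1$ lower neighbors, and it differs in color from at most $c$ of them. So it has the majority color of its lower neighbors. By induction on $x_1+\cdots+x_n$, the coloring is determined by its values on the points with at most $2c$ nonzero coordinates. There are at most $(nL+1)^{2c}$ such points.
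\end{proof}

The case $L=c=1$ is the bound $2^{O(n^2)}$ quoted in the introduction.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:side}]
Let $L_0$ be the largest positive integer with $(nL_0+1)^{2c}\le2^{n-1}$. If there is no such integer, then the claimed inequality holds for every $L$.

A function that has an extension with $\sd\le c$ and side length at most $L_0$ also has one with side length exactly $L_0$. Different functions have different extensions. By Lemma~\ref{lem:count}, there are at most $2^{2^{n-1}}$ such functions, out of $2^{2^n}$. For every other function, an extension with $\sd\le c$ must have $L>L_0$, that is, $nL+1>2^{(n-1)/(2c)}$.
\end{proof}

\section{Conclusions}\label{sec:con}

We showed that every Boolean function extends to a grid coloring whose sensitivity is at most about the square root of its decision tree complexity. For functions of full degree this matches Huang's lower bound up to a factor of $\sqrt2$. We also showed that downward sensitivity $1$ suffices for every function, and that these phenomena require grids of superpolynomial side length.

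Two questions remain. The first concerns the cube. The counting argument says nothing about any particular function, so we ask whether parity on $n$ bits can be obtained by flipping blocks in a Boolean function of sensitivity $n^{1/2+o(1)}$. The second is whether degree is the only obstruction on grids: is it true that
\[
gs(f)=O\big(\sqrt{\deg(f)}\big)\,?
\]
If so, the best exponent in Aaronson's form of the sensitivity question would be determined by the best exponent relating block sensitivity to degree.

\end{document}
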